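\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\lm{{\lambda/\mu}}

\title{A product formula for certain skew tableaux using polynomial division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Only special skew shapes are known to have a product formula for their number of standard Young tableaux. Kim and Yoo found such a formula for a family with five parameters, and thereby settled a conjecture of Morales, Pak, Panova and Krattenthaler. Their proof uses $q$-integrals and Selberg-type integrals. In this paper we give a short proof that needs only the determinants of Aitken and Vandermonde. The same argument answers a question of Kim and Oh.
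\end{abstract}

\maketitle

\section{Introduction}

Let $f^{\lm}$ denote the number of standard Young tableaux of a skew shape $\lm$. When $\mu$ is empty, the hook length formula of Frame, Robinson and Thrall \cite{FRT} expresses this number as a product. For arbitrary $\mu$ there is a determinantal formula due to Aitken \cite{Aitken}, but the determinant seldom factors.

Using the Selberg integral, Kim and Oh \cite[Corollary~4.7]{KimOh} obtained a product formula for the shape
\begin{equation}\label{eq:KO}
((n+b+c)^{n+a},(n+c)^d)/(c^a),
\end{equation}
and they asked for a derivation of it from the determinant. Morales, Pak and Panova \cite{MPP3} generalized this result by means of Naruse's hook length formula and symmetries of factorial Schur functions. Together with Krattenthaler they also conjectured a formula, in the case $a=b=c=d$, for the shape that remains when the two northwest corner cells of \eqref{eq:KO} are deleted. Kim and Yoo \cite{KimYoo} proved the conjecture in the following stronger form, where $\Phi(m)=\prod_{i=0}^{m-1}i!$.

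\begin{thm}\cite[Theorems~1.2 and~3.1]{KimYoo}\label{thm:main}
Let $a,c\ge1$ and $n,b,d\ge0$ be integers such that $\lambda=((n+b+c)^{n+a},(n+c)^d)$ contains $\mu=(c+1,c^{a-1},1)$. For $\rho=\lm$ we have
\begin{multline*}
f^\rho=|\rho|!\,
\frac{\Phi(n)\Phi(a)\Phi(b)\Phi(c)\Phi(d)\Phi(n+a+c)\Phi(n+b+d)\Phi(n+a+b+c+d)}
{\Phi(a+c)\Phi(b+d)\Phi(n+a+b)\Phi(n+c+d)\Phi(2n+a+b+c+d)}\\
\times ac\left(\frac{n(n+a+b+c+d)\big(n(n+a+b+c+d)+(a+c)(b+d)\big)}{(a+c-1)(a+c+1)}+bd\right).
\end{multline*}
\end{thm}

The shape $\rho$ is drawn in Figure~\ref{fig:rho}. The hypotheses say only that it is a skew shape. Our parameters are those of Theorem~3.1 in the arXiv version of \cite{KimYoo}. In Theorem~1.2 of that version, $\lambda_1$ is misprinted and the letters $b$ and $c$ are interchanged in the formula.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.3]
\draw[very thick] (0,0)--(0,5)--(1,5)--(1,6)--(4,6)--(4,8)--(5,8)--(5,9)--(12,9)--(12,3)--(7,3)--(7,0)--cycle;
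\draw[dashed] (0,5)--(0,9)--(5,9);
\draw[dashed] (0,6)--(12,6);
\draw[dashed] (0,3)--(7,3);
\draw[dashed] (4,0)--(4,9);
\draw[dashed] (7,3)--(7,9);
\node at (2,9.9) {$c$};
\node at (5.5,9.9) {$n$};
\node at (9.5,9.9) {$b$};
\node at (-.9,7.5) {$a$};
\node at (-.9,4.5) {$n$};
\node at (-.9,1.5) {$d$};
\end{tikzpicture}
\caption{The shape $\rho$. Each of the two small notches is one cell.}
\label{fig:rho}
\end{figure}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{KimYoo}. It cuts $\rho$ into two shifted shapes, applies a theorem of Kim and Stanton \cite{KimStanton} on reverse plane partitions to each, and combines the results in a $q$-integral. The limit $q\to1$ is a sum of four Selberg-type integrals, which are evaluated by a formula of Warnaar \cite{Warnaar}.

In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main} by column operations on Aitken's determinant. Up to row factors, each column lists the values of a polynomial. We divide these polynomials by the one that vanishes on the $d$ short rows of $\lambda$. This splits off those rows, and what is left is a sum of four Vandermonde products. No integral, generating function or summation theorem is needed. The formula of Kim and Oh is not assumed either. It comes out of the same computation, which answers their question; see Remark~\ref{rem:KO}. The results of \cite{KimYoo} on shifted shapes and on generating functions are not treated here.

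The work closest in method is that of Krattenthaler and Schlosser \cite{KrattSch} on staircases with a rectangle removed. They start from $q$-analogs of the two classical facts recalled in Section~\ref{sec:prelim}, and continue with a Laplace expansion and multiple hypergeometric series. Writing Aitken's determinant in terms of falling factorials is familiar from the theory of shifted Schur functions \cite{OO}.

\section{Preliminaries}\label{sec:prelim}

For integers $k,p,r\ge0$ we write
\[
(x)_k=x(x-1)\cdots(x-k+1),\qquad I(p,r)=\{p,p+1,\dots,p+r-1\}.
\]
Empty products and empty determinants are equal to $1$, and $1/m!=0$ for $m<0$. Products of factorials will be converted to values of $\Phi$ by
\[
\prod_{i\in I(p,r)}i!=\frac{\Phi(p+r)}{\Phi(p)}.
\]
For two sets $X=\{x_1<\dots<x_r\}$ and $Y=\{y_1<\dots<y_r\}$ of nonnegative integers, let
\[
\Delta(Y)=\prod_{i<j}(y_j-y_i),\qquad
D(X,Y)=\det\left(\frac1{(x_i-y_j)!}\right)_{i,j=1}^r=\det\left(\frac{(x_i)_{y_j}}{x_i!}\right)_{i,j=1}^r.
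\]
Note that $\Delta(I(p,r))=\Phi(r)$.

A \emph{standard Young tableau} of shape $\lm$ places the numbers $1,\dots,|\lm|$ in the cells of $\lm$, one in each, so that rows and columns increase. If $\mu\subseteq\lambda$ are partitions with at most $r$ parts, then Aitken's formula \cite{Aitken}, \cite[Corollary~7.16.3]{EC2} states that
\begin{equation}\label{eq:Aitken}
\frac{f^{\lm}}{|\lm|!}=D\big(\{\lambda_i+r-i:1\le i\le r\},\ \{\mu_i+r-i:1\le i\le r\}\big).
\end{equation}
This is the only result on tableaux that we use. We also need a well known form of the Vandermonde determinant.

\begin{lem}\label{lem:V}
If $X$ consists of consecutive integers, $h=\max X$ and $\max Y\le h$, then
\[
D(X,Y)=\frac{\Delta(Y)}{\prod_{y\in Y}(h-y)!}.
\]
\end{lem}

\begin{proof}
Multiply column $j$ by $(h-y_j)!$. Since $x_i=h-(r-i)$, the $(i,j)$ entry becomes $(h-y_j)_{r-i}$, which is monic of degree $r-i$ in $h-y_j$. Row operations turn it into $(h-y_j)^{r-i}$, and the determinant of this matrix is $\Delta(Y)$.
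\end{proof}

\section{Number of standard Young tableaux using polynomial division}\label{sec:proof}

This section is devoted to the proof of Theorem~\ref{thm:main}. Put $s=a+c$ and $t=b+d$. Since
\begin{equation}\label{eq:st}
n(n+s+t)+st=(n+s)(n+t),
\end{equation}
the theorem can be restated as follows.

\begin{thm}\label{thm:restated}
For the shape $\rho$ of Theorem~\ref{thm:main}, we have
\[
\frac{f^\rho}{|\rho|!}=P\cdot ac\left(\frac{n(n+s)(n+t)(n+s+t)}{s^2-1}+bd\right),
\]
where
\[
P=\frac{\Phi(n)\Phi(a)\Phi(b)\Phi(c)\Phi(d)\Phi(n+s)\Phi(n+t)\Phi(n+s+t)}
{\Phi(s)\Phi(t)\Phi(n+a+b)\Phi(n+c+d)\Phi(2n+s+t)}.
\]
\end{thm}

\begin{proof}
Suppose first that $n\ge1$. Let
\[
Z=I(n+c,d),\qquad X=I(n+c+t,n+a),\qquad K_{00}=I(0,n)\cup I(n+c,a).
\]
The two \emph{blocks} of $K_{00}$ end at $n-1$ and $n+s-1$. For $i,j\in\{0,1\}$, let $K_{ij}$ be the set obtained by raising these two elements by $i$ and $j$ respectively, and let $D_{ij}=D(X,K_{ij})$. Formula \eqref{eq:Aitken} with $r=n+a+d$ reads
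\[
\frac{f^\rho}{|\rho|!}=D\big(Z\cup X,\ I(0,d)\cup\{d+k:k\in K_{11}\}\big).
\]

We begin by splitting off the rows indexed by $Z$. Let $g_k(x)$ be the quotient in the division of $(x)_{d+k}$ by
\[
w(x)=\prod_{z\in Z}(x-z)=(x-n-c)_d.
\]
The remainder is a linear combination of $(x)_0,\dots,(x)_{d-1}$. Hence, by subtracting multiples of the first $d$ columns, we may replace each column $(x)_{d+k}/x!$ by $w(x)g_k(x)/x!$, which vanishes on $Z$. The matrix is now block triangular, so
\begin{equation}\label{eq:split}
\frac{f^\rho}{|\rho|!}=C\det\left(\frac{g_k(x)}{x!}\right)_{x\in X,\ k\in K_{11}},
\qquad\text{where}\quad C=D(Z,I(0,d))\prod_{x\in X}w(x).
\end{equation}

Next we expand $g_k$ in falling factorials. We have $(x)_{d+k}=(x)_k(x-k)_d$ and $(x-k)_d=w(x)+d(n+c-k)x^{d-1}+\cdots$, where the dots stand for terms of lower degree. Thus $g_0=1$ and
\[
g_k(x)=(x)_k+d(n+c-k)\,(x)_{k-1}+\cdots\qquad(k\ge1).
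\]
If $k\ge n+c$, then $(x)_{d+k}$ is divisible by $(x)_{n+c}\,w(x)=(x)_{n+c+d}$. In this case $g_k$ is divisible by $(x)_{n+c}$, so its expansion involves only the $(x)_j$ with $j\ge n+c$. Therefore column operations in \eqref{eq:split}, carried out from left to right within each block of $K_{11}$, replace every $g_k(x)$ by $(x)_k$, except that the last polynomials of the two blocks become
\[
(x)_n+cd\,(x)_{n-1}\qquad\text{and}\qquad (x)_{n+s}-ad\,(x)_{n+s-1}.
\]
By linearity in these two columns,
\begin{equation}\label{eq:four}
\frac{f^\rho}{|\rho|!}=C\left(D_{11}+cd\,D_{01}-ad\,D_{10}-acd^2D_{00}\right).
\end{equation}

Lemma~\ref{lem:V}, with $h=2n+s+t-1\ge n+s$, gives $D_{ij}=\Delta(K_{ij})/\prod_{k\in K_{ij}}(h-k)!$. When one element is raised, the ratio of these products telescopes:
\[
\frac{D_{10}}{D_{00}}=n\cdot\frac cs\cdot(n+s+t),\qquad
\frac{D_{01}}{D_{00}}=a\cdot\frac{n+s}s\cdot(n+t).
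\]
In each ratio the first factor comes from the differences within the block of the raised element, the second from the differences between the blocks, and the third from the factorials. When both elements are raised, their difference remains $s$, whereas the two ratios above change it to $s-1$ and to $s+1$. Hence
\[
\frac{D_{11}}{D_{00}}=\frac{s^2}{s^2-1}\cdot\frac{D_{10}}{D_{00}}\cdot\frac{D_{01}}{D_{00}}
=ac\,\frac{n(n+s)(n+t)(n+s+t)}{s^2-1}.
\]
By \eqref{eq:st} we have $cD_{01}-aD_{10}=act\,D_{00}$, so the last three terms in the parentheses of \eqref{eq:four} add up to $acd(t-d)D_{00}=abcd\,D_{00}$. This is the desired formula with $CD_{00}$ in place of $P$.

It remains to compute this constant. The values of $w$ on $X$ are $(t+i)!/(b+i)!$ for $0\le i<n+a$, and the differences between the two blocks of $K_{00}$ have product $\prod_{j=c}^{s-1}(n+j)!/j!$. So by Lemma~\ref{lem:V},
\begin{align*}
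C&=\frac{\Phi(d)\Phi(n+c)}{\Phi(n+c+d)}\cdot\frac{\Phi(n+a+t)\Phi(b)}{\Phi(t)\Phi(n+a+b)},\\
D_{00}&=\Phi(n)\Phi(a)\,\frac{\Phi(n+s)\Phi(c)}{\Phi(n+c)\Phi(s)}
\cdot\frac{\Phi(n+s+t)}{\Phi(2n+s+t)}\cdot\frac{\Phi(n+t)}{\Phi(n+a+t)}.
\end{align*}
The factors $\Phi(n+c)$ and $\Phi(n+a+t)$ cancel, leaving $CD_{00}=P$.

Finally, suppose that $n=0$. Then $\mu\subseteq\lambda$ forces $b,d\ge1$, and $\rho$ consists of two rectangles $(b^a)$ and $(c^d)$ with no common row or column, each with its northwest cell deleted. In a tableau of a rectangle that cell always contains $1$, and \eqref{eq:Aitken} and Lemma~\ref{lem:V} give $f^{(b^a)}=(ab)!\,\Phi(a)\Phi(b)/\Phi(a+b)$. Thus
\[
\frac{f^\rho}{|\rho|!}=\frac{f^{(b^a)}}{(ab-1)!}\cdot\frac{f^{(c^d)}}{(cd-1)!}
=abcd\,\frac{\Phi(a)\Phi(b)\Phi(c)\Phi(d)}{\Phi(a+b)\Phi(c+d)}=abcd\,P,
\]
as required.
\end{proof}

\begin{rem}\label{rem:KO}
If $\mu$ is replaced by $(c^a)$, then $K_{00}$ takes the place of $K_{11}$ in \eqref{eq:split}, and the column operations turn every $g_k(x)$ into $(x)_k$ without exception. Hence the shape $\pi$ in \eqref{eq:KO} satisfies $f^\pi=|\pi|!\,CD_{00}=|\pi|!\,P$. This is the formula of Kim and Oh, in the form given in \cite[Corollary~1.1]{MPP3}.
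\end{rem}

\end{document}
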